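# The countable subgroups of the automorphism group of a universal minimal flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a countably infinite discrete group, and let $G$ be a maximal group in the smallest ideal of $\beta T$. Equivalently, $G$ is the automorphism group of the universal minimal $T$-flow. We prove that every countable subgroup of $G$ is free modulo the FC-centre of $T$. We then determine the centre of $G$ and all countable groups that embed in $G$. This answers a question of Hindman and Strauss: for every minimal idempotent $u\in\beta\mathbb N$, the centre of $u+\beta\mathbb N+u$ is $\mathbb Z+u$. We also show that the finitely presented subgroups of the whole semigroup $\beta\mathbb N$ are exactly the groups $F_n$ and $\mathbb Z\times F_n$. This extends Zelenyuk's theorem that its finite subgroups are trivial.

## 1. Introduction

Throughout, $T$ is a countably infinite discrete group. Its Stone–Čech compactification $\beta T$ is a compact right topological semigroup. The smallest ideal $K(\beta T)$ is a disjoint union of isomorphic groups
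$$G_u=u(\beta T)u,$$
one for each idempotent $u\in K(\beta T)$. These idempotents are called *minimal*. The left ideal $(\beta T)u$ is the universal minimal $T$-flow, and $G_u$ is isomorphic to its automorphism group. The Ellis group of every $T$-flow is a quotient of $G_u$. See [1, 7] for background.

We write $F_n$ for the free group of rank $n$, and $F_\infty$ for the free group of countably infinite rank.

### Previous results

The main known results on which groups occur inside $G_u$, or inside $\beta T$, are the following.

* Hindman and Pym [6] proved that the maximal groups of $K(\beta\mathbb N)$ contain free groups on $2^{\mathfrak c}$ generators.
* Zelenyuk [14] proved that $\beta\mathbb N$ has no nontrivial finite subgroup. Protasov [10] extended this to countable groups: every finite subgroup of $\beta T$ has the form $Cp$, with $C$ a finite subgroup of $T$ and $p$ an idempotent.
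* For a minimal idempotent $u\in\beta\mathbb N$, the centre of $u+\beta\mathbb N+u$ contains $\mathbb Z+u$. Hindman and Strauss [8] studied this centre and asked whether it equals $\mathbb Z+u$.
* For minimal flows other than the universal one there is no restriction. Zucker [16], extending work of Cortez–Petite and of Glasner–Tsankov–Weiss–Zucker [5], proved that every countable group embeds in the automorphism group of some free minimal Cantor $T$-flow.

To my knowledge the centre question has remained open. I also know of no earlier result that excludes any countable torsion-free group from $\beta\mathbb N$.

### New results

Let $\Delta$ be the FC-centre of $T$, the subgroup of elements with finite conjugacy class. Let $P$ be the group of automorphisms of $\Delta$ that agree on each finite subset with conjugation by some element of $T$.

**Theorem A.** *Let $u\in\beta T$ be a minimal idempotent and $G=G_u$. Then $\Delta u$ is a normal subgroup of $G$ isomorphic to $\Delta$, and the following hold.*

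1. *Every countable subgroup of $G/\Delta u$ is free.*
2. *A countable group embeds in $G$ if and only if it embeds in $\Delta\rtimes_\omega F_\infty$ for some homomorphism $\omega:F_\infty\to P$.*
3. *The centre of $G$ is $Z(T)u$, where $Z(T)$ is the centre of $T$.*

For example, if all nontrivial conjugacy classes of $T$ are infinite, then every countable group of automorphisms of the universal minimal $T$-flow is free.

**Corollary B.** *Let $u\in\beta\mathbb N$ be a minimal idempotent and $G_u=u+\beta\mathbb N+u$.*

1. *The centre of $G_u$ is $\mathbb Z+u$. More generally, $x\in\beta\mathbb N$ commutes with every element of $G_u$ if and only if $x+u=u+x\in\mathbb Z+u$.*
2. *Up to isomorphism, the countable subgroups of $K(\beta\mathbb N)$ are exactly $F_n$ and $\mathbb Z\times F_n$, for $0\le n\le\infty$.*

The last theorem applies to all subgroups of $\beta T$, inside or outside the smallest ideal.

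**Theorem C.** *Let $H$ be a subgroup of $\beta T$ with identity $p$. Then $N=H\cap Tp$ is normal in $H$, and $H/N$ has homological dimension at most one. Every finitely presented subgroup of $H/N$ is free.*

*Up to isomorphism, the finitely presented subgroups of $\beta\mathbb N$ are exactly $F_n$ and $\mathbb Z\times F_n$, for $0\le n<\infty$.*

The case of finite $H$ recovers the results of Zelenyuk and Protasov quoted above, which we do not use. Theorem C also shows that $\beta\mathbb N$ contains no copy of $\mathbb Z^3$, of the integer Heisenberg group, or of a closed hyperbolic surface group. By Corollary B, $K(\beta\mathbb N)$ contains no copy of $\mathbb Q$ or $\mathbb Z[1/2]$.

### Method

The starting point is an idea of Kellendonk and Yassawi [9, Theorem 3.6, Corollary 3.7, Proposition 3.13]. In their Ellis semigroups one can prescribe an element independently on any finitely many orbits. Since the semigroup is closed, it then contains all covariant maps of the relevant kind, including those defined by choosing a point in every orbit. They use this to split an extension of groups.

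In Section 3 we establish the same independence property for a free action of an arbitrary countable group $F$. The resulting closed semigroup contains a map that collapses the whole space onto one $F$-orbit. In Section 4 we make part of $\beta T$, containing a given countable subgroup $H$, act through that semigroup. In Section 5 minimality forces $u$ itself to have a single $F$-orbit as its image. The action of $H$ on this orbit splits any prescribed surjection $F\to H/N$. Taking $F$ free gives Theorem A(1).

Section 4 uses a version of Zelenyuk's local homomorphisms [14, 15], which we construct from scratch. The local modifications in Section 3 are in the spirit of marker constructions in symbolic dynamics [2]. Minimal idempotents whose image is a single orbit occur in doubly minimal systems [13]. The results are analogous to the theorem of Rhodes and Steinberg [11] that closed subgroups of free profinite monoids are projective.

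## 2. Preliminaries

Points of $\beta T$ are ultrafilters on $T$. For $A\subseteq T$, the set $\overline A=\{q:A\in q\}$ is clopen. A statement holds *for $q$-most $s$* if the set of $s$ satisfying it belongs to $q$. For a map $f$ from $T$ to a compact Hausdorff space,
$$\lim_{t\to qr}f(t)=\lim_{s\to q}\,\lim_{t\to r}f(st). \tag{2.1}$$
In particular, $A\in qr$ if and only if $s^{-1}A\in r$ for $q$-most $s$. The maps $x\mapsto xq$ for $q\in\beta T$, and $x\mapsto tx$ for $t\in T$, are continuous.

We use the following standard facts from [7].

* $T$ acts freely on $\beta T$ by left multiplication, and $\beta T\setminus T$ is an ideal.
* Every nonempty closed subsemigroup of $\beta T$ contains an idempotent.
* If $u$ is a minimal idempotent, then $(\beta T)u$ is a minimal left ideal and a minimal $T$-flow.
* A homomorphism from $T$ to a compact group extends to a continuous homomorphism on $\beta T$.

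We also use **Frolík's theorem** [4]: the fixed point set of a homeomorphism of a compact Hausdorff extremally disconnected space onto itself is open. It applies to $(\beta T)p$ for every idempotent $p$. Indeed, $x\mapsto xp$ is a retraction of $\beta T$ onto this space, and retracts of extremally disconnected spaces are extremally disconnected.

Write $C(t)$ for the centraliser of $t$ in $T$. The inverse of an element of a subgroup of $\beta T$ is always taken in that subgroup.

**Lemma 2.1.** *Let $H$ be a subgroup of $\beta T$ with identity $p$.*

(a) *If $t\in T$ and $h=tp\in H$, then $C(t)\in p$, and $txh^{-1}=x$ for all $x\in(\beta T)p\cap\overline{C(t)}$.*

(b) *$H\cap Tp$ is a normal subgroup of $H$.*

*Proof.* (a) The map $x\mapsto txh^{-1}$ is a homeomorphism of $(\beta T)p$ that fixes $p$. By Frolík's theorem it fixes a neighbourhood of $p$ pointwise. Since $\lim_{s\to p}sp=p$, it fixes $sp$ for $p$-most $s$. For such $s$ we have $tsp=sph=stp$, so $ts=st$ by freeness. Thus $C(t)\in p$.

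If $C(t)\in x$, then $tx=xt$ by continuity. If also $x=xp$, then $tx=txp=xtp=xh$, and so $txh^{-1}=x$.

(b) If $sp,tp\in H$, then $(sp)(tp)=s(p\,tp)=stp$. If $h=tp\in H$, then $p=hh^{-1}=th^{-1}$, so $h^{-1}=t^{-1}p$. Hence $H\cap Tp$ is a subgroup.

Now let $tp\in H$ and $g\in H$. Since $C(t)\in p=g^{-1}g$, some left coset $rC(t)$ belongs to $g$. Every $s$ in this coset satisfies $st=(rtr^{-1})s$, so $gt=(rtr^{-1})g$. Therefore $g(tp)g^{-1}=(rtr^{-1})p\in Tp$. ∎

The group $P$ is the closure of the conjugation image of $T$ in the product of the symmetric groups of the finite conjugacy classes of $T$. It is therefore a compact group, and conjugation extends to a continuous surjective homomorphism
$$\alpha:\beta T\to P.$$

**Lemma 2.2.** *Let $u$ be a minimal idempotent and $G=G_u$. Then $G\cap Tu=\Delta u$, and $d\mapsto du$ is an isomorphism from $\Delta$ onto this normal subgroup. Moreover $\alpha(G)=P$, and*
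$$g(du)g^{-1}=\alpha(g)(d)\,u\qquad(g\in G,\ d\in\Delta). \tag{2.2}$$

*Proof.* Suppose $tu\in G$. Then $C(t)\in u$ by Lemma 2.1. The minimal flow $(\beta T)u$ is therefore covered by finitely many translates $\overline{s_iC(t)}$ of $\overline{C(t)}$. For any $s\in T$, the ultrafilter $su$ contains both $sC(t)$ and some $s_iC(t)$, so these two cosets are equal. Thus $C(t)$ has finite index, and $t\in\Delta$.

Conversely, let $d\in\Delta$ and $x\in\beta T$. For $x$-most $s$ we have $sds^{-1}=\alpha(x)(d)$. Hence $xd=\alpha(x)(d)\,x$. Since $\alpha(u)$ is the identity, $ud=du$, and so $du=udu\in G$. The same formula gives (2.2). The map $d\mapsto du$ is a homomorphism, and it is injective by freeness. Finally $\alpha(uxu)=\alpha(x)$ for all $x$, so $\alpha(G)=P$. ∎

## 3. Independence across orbits

Let $\Lambda$ be a group. A *$\Lambda$-graded space* is a topological disjoint union $L=\bigsqcup_{j\in\Lambda}L_j$ of nonempty compact Hausdorff spaces. A map $\psi:L\to L$ has *degree $k$* if $\psi(L_j)\subseteq L_{kj}$ for all $j$. Degrees multiply under composition.

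We give $L^L$ the topology of pointwise convergence, and take closures of sets of maps in this topology. By Tychonoff's theorem, the maps of any fixed degree form a compact set.

A *graded monoid* on $L$ is a set $S=\bigsqcup_{k\in\Lambda}S_k$ of continuous self-maps of $L$ that contains the identity and is closed under composition, where each $S_k$ is nonempty and consists of maps of degree $k$.

For the rest of this section, let $\rho:F\to\Lambda$ be a surjective homomorphism of countable groups. Put
$$Y=\prod_{f\in F\setminus\{1\}}\bigl\{y_f\in\{0,1,2\}^F:\ y_f(x)\ne y_f(xf)\text{ for all }x\in F\bigr\}.$$
Each factor is nonempty, because a loopless graph of maximum degree at most two is 3-colourable. So $Y$ is a nonempty, compact, metrisable, zero-dimensional space.

The group $F$ acts on $Y$ on the right by $(yg)_f(x)=y_f(gx)$. This action is free, since for $g\neq1$ we have $(yg)_g(1)=y_g(g)\ne y_g(1)$. Set
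$$L=Y\times\Lambda,\qquad L_j=Y\times\{j\},\qquad (y,j)g=(yg,\,j\rho(g)),$$
with $\Lambda$ discrete. Then $F$ acts freely by homeomorphisms on the graded space $L$.

Call a map $\psi:L\to L$ *covariant* if $\psi(\ell g)=\psi(\ell)g$ for all $\ell\in L$ and $g\in F$. Pointwise limits of covariant maps are covariant. Let $S_k$ be the set of continuous covariant maps of degree $k$. It contains the map $(y,j)\mapsto(y,kj)$, so $S=\bigsqcup_k S_k$ is a graded monoid.

**Proposition 3.1.** *There is a countable set $\Psi\subseteq S_1$ whose closure is the set of all covariant maps of degree $1$, continuous or not.*

*Proof.* For $f\ne1$, call a map $c:L\to\{0,1,2\}$ an *$f$-colouring* if $c(\ell)\ne c(\ell f)$ for all $\ell$. The covariant maps $\psi$ of degree $1$ correspond bijectively to the families $(c_f)_{f\ne1}$ in which each $c_f$ is an $f$-colouring. The correspondence is
$$\psi(\ell)=(\theta(\ell),j)\quad\text{for }\ell\in L_j,\qquad\text{where }\ \theta(\ell)_f(x)=c_f(\ell x).$$
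It is a homeomorphism for the topologies of pointwise convergence, and $\psi$ is continuous exactly when all the $c_f$ are. To show that $S_1$ is dense, it therefore suffices to prove the following.

> For every $f$-colouring $c$ and every finite $E\subseteq L$, some continuous $f$-colouring agrees with $c$ on $E$.

Choose pairwise disjoint clopen neighbourhoods $V_\ell$ of the points $\ell\in E$, such that $V_\ell f\cap V_{\ell'}=\emptyset$ whenever $\ell f\ne\ell'$. Give all of $V_\ell$ the colour $c(\ell)$. This is a proper partial colouring of the graph with edges $\{z,zf\}$, and its colour classes are clopen.

The map $b(y,j)=y_f(1)$ is a continuous $f$-colouring. For $i=0,1,2$ in turn, give each uncoloured point $z\in b^{-1}(i)$ the least colour not already carried by $zf$ or $zf^{-1}$. No two points of $b^{-1}(i)$ are adjacent, so the colouring stays proper. The new colour classes are Boolean combinations of translates of clopen sets, so they stay clopen. After three steps all of $L$ is coloured. This proves density.

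The space $L$ is locally compact, Hausdorff and second countable, so $S_1$ is second countable in the compact-open topology. Let $\Psi$ be a countable dense subset of $S_1$ for that topology. It is also dense in $S_1$ for the coarser topology of pointwise convergence. ∎

**Corollary 3.2.** *For any $\ell,\ell'\in L_1$ there is $e\in\overline\Psi$ with $e(\ell)=\ell'$ and $e(L)=\ell'F$.*

*Proof.* Since $\rho$ is onto, every $F$-orbit meets $L_1$. Choose one representative in $L_1$ from each orbit, with $\ell$ among them. Define $e(zg)=\ell'g$ for each representative $z$ and each $g\in F$. This is well defined because the action is free. The map $e$ is covariant of degree $1$, so Proposition 3.1 applies. ∎

## 4. Making a subgroup of $\beta T$ act on a graded space

In this section $H$ is a countable subgroup of $\beta T$ with identity $p\notin T$. Put $N=H\cap Tp$ and $\Lambda=H/N$, and write $[h]$ for the class of $h$ in $\Lambda$.

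**Proposition 4.1.** *Let $S$ be any graded monoid on a $\Lambda$-graded space $L$, and let $\Psi\subseteq S_1$ be countable and nonempty. There are pairwise disjoint closed sets $\Sigma_h\subseteq\beta T$, for $h\in H$, with*
$$h\in\Sigma_h,\qquad \Sigma_g\Sigma_h\subseteq\Sigma_{gh},$$
*and a semigroup homomorphism $\Phi$ from $\Sigma=\bigcup_h\Sigma_h$ to $L^L$, such that:*

(i) *$\Phi(\Sigma_h)\subseteq\overline{S_{[h]}}$ for all $h\in H$;*

(ii) *$\Phi(n)=\Phi(p)$ for all $n\in N$;*

(iii) *$\overline\Psi\subseteq\Phi(\Sigma_p)$;*

(iv) *if $t\in T$, $tp\in H$ and $q\in\Sigma_p$, then $C(t)\in q$.*

*Proof.* **Step 1: a countable space.** The countable group $\Gamma=T\times H$ acts on $(\beta T)p$ by the homeomorphisms
$$(t,h)\cdot x=txh^{-1}.$$
Let $Q=\Gamma\cdot p$. This countable set contains $Tp$ and $H$.

Choose a countable $\Gamma$-invariant Boolean algebra $\mathcal B$ of relatively clopen subsets of $Q$ that separates points and contains $Q\cap\overline{C(t)}$ for every $t\in T$. **From now on $Q$ carries the topology with base $\mathcal B$.** This topology is Hausdorff, second countable, and coarser than the subspace topology. The group $\Gamma$ acts on $Q$ by homeomorphisms. We record three properties.

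* **(Q1)** For $h\in H$ we have $\lim_{s\to h}sp=h$ in $Q$. Indeed, this holds in $\beta T$ because $hp=h$.
* **(Q2)** Every neighbourhood of $p$ contains infinitely many points of $Tp$. This follows from (Q1), since $p$ is nonprincipal and $s\mapsto sp$ is injective.
* **(Q3)** If $\gamma=(t,h)$ fixes $p$, then $h=tp\in N$. By Lemma 2.1(a), $\gamma$ is then the identity on the neighbourhood $Q\cap\overline{C(t)}$ of $p$.

By (Q3), the formula $\deg((t,h)\cdot p)=[h]$ defines a map $\deg:Q\to\Lambda$. It satisfies
$$\deg(\gamma\cdot x)=\deg(\gamma\cdot p)\deg(x). \tag{4.1}$$

**Step 2: finite expansions.** Enumerate $Q=\{x_1,x_2,\dots\}$ and fix a decreasing neighbourhood base $(U_i)_{i\geq 1}$ at $p$. We construct $\gamma_n\in\Gamma$ and pairwise disjoint sets $W_n\in\mathcal B$ for $n\ge1$. Write $a_n=\gamma_n\cdot p$, and define $D(x)=\gamma_n^{-1}\cdot x$ for $x\in W_n$. We require:

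* **(D1)** $a_n\in W_n$ and $p\notin W_n$;
* **(D2)** $D(W_n)$ is disjoint from $W_1\cup\dots\cup W_n$;
* **(D3)** $a_{2i}\in Tp\cap U_i$;
* **(D4)** every point of $Q$ reaches $p$ after finitely many applications of $D$.

Suppose the stages before $n$ are complete. Let $R=Q\setminus\bigcup_{m<n}W_m$. This set belongs to $\mathcal B$ and contains $p$.

Any point $a\in R\setminus\{p\}$ can serve as $a_n$. To see this, choose $\gamma_n$ with $\gamma_n\cdot p=a$. Choose disjoint sets $A,B\in\mathcal B$ inside $R$ with $a\in A$ and $p\in B$. Put $W_n=A\cap\gamma_n\cdot B$. Then (D1) holds, and (D2) holds because $D(W_n)\subseteq B$.

It remains to choose $a$. If $n=2i$, use (Q2) to choose $a\in(Tp\cap U_i\cap R)\setminus\{p\}$.

If $n=2i-1$, start at $x_i$ and apply the part of $D$ defined so far for as long as possible. By (D2), the indices of the sets $W_m$ visited strictly increase. The process therefore stops at some $z\in R$. If $z\ne p$, take $a=z$, so that now $D(z)=p$. If $z=p$, take any $a\in R\setminus\{p\}$. In both cases $x_i$ reaches $p$, and later stages do not change this. This completes the construction.

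**Step 3: a local homomorphism.** Choose $\psi_n\in S_{\deg(a_n)}$ for each $n$, in such a way that the sequence $(\psi_{2i})$ lists every element of $\Psi$ infinitely often. This is possible because $\deg(a_{2i})=1$. By (D4) we can define $\varphi:Q\to S$ recursively by
$$\varphi(p)=\mathrm{id},\qquad \varphi(x)=\psi_n\,\varphi(Dx)\quad\text{for }x\in W_n.$$
Then $\varphi(a_n)=\psi_n$. By (4.1) and induction, $\varphi(x)\in S_{\deg(x)}$.

We claim that for every $\gamma\in\Gamma$,
$$\varphi(\gamma\cdot y)=\varphi(\gamma\cdot p)\,\varphi(y)\quad\text{for all $y$ in some neighbourhood of $p$.} \tag{4.2}$$
We use induction on the number of applications of $D$ that take $\gamma\cdot p$ to $p$. If this number is zero, (4.2) follows from (Q3).

Otherwise $\gamma\cdot p\in W_n$ for some $n$. Put $\gamma'=\gamma_n^{-1}\gamma$, so that $\gamma'\cdot p=D(\gamma\cdot p)$. For $y$ close enough to $p$ we have $\gamma\cdot y\in W_n$, and the induction hypothesis for $\gamma'$ applies to $y$. Hence
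$$\varphi(\gamma\cdot y)=\psi_n\varphi(\gamma'\cdot y)=\psi_n\varphi(\gamma'\cdot p)\varphi(y)=\varphi(\gamma\cdot p)\varphi(y).$$

**Step 4: passing to ultrafilters.** Define
$$\Sigma_h=\Bigl\{q\in\beta T:\ \lim_{s\to q}sp=h\text{ in }Q\Bigr\}=\bigcap_{h\in U\in\mathcal B}\overline{\{s:sp\in U\}}.$$
These sets are closed and pairwise disjoint, and $h\in\Sigma_h$ by (Q1). Applying the homeomorphism $(1,h)$ of $Q$ gives
$$q\in\Sigma_h\iff\lim_{s\to q}\,(s,h)\cdot p=p\text{ in }Q. \tag{4.3}$$
For $q\in\Sigma_h$ define
$$\Phi(q)=\lim_{s\to q}\varphi\bigl((s,h)\cdot p\bigr).$$
The limit exists in the compact set $\overline{S_{[h]}}$. This gives (i).

Let $q\in\Sigma_g$ and $r\in\Sigma_h$, and let $U$ be an open neighbourhood of $p$. For $q$-most $s$, the open set $(s,g)^{-1}\cdot U$ contains $p$. For each such $s$ it contains $(t,h)\cdot p$ for $r$-most $t$, which means that $(st,gh)\cdot p\in U$. By (4.3), $qr\in\Sigma_{gh}$.

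For each fixed $s$, (4.2) and (4.3) give
$$\varphi\bigl((st,gh)\cdot p\bigr)=\varphi\bigl((s,g)\cdot p\bigr)\,\varphi\bigl((t,h)\cdot p\bigr)\quad\text{for $r$-most $t$}.$$
The map $\varphi((s,g)\cdot p):L\to L$ is continuous. By (2.1), for every $\ell\in L$,
$$\begin{aligned}
\Phi(qr)(\ell)&=\lim_{s\to q}\lim_{t\to r}\varphi\bigl((s,g)\cdot p\bigr)\Bigl(\varphi\bigl((t,h)\cdot p\bigr)(\ell)\Bigr)\\
&=\lim_{s\to q}\varphi\bigl((s,g)\cdot p\bigr)\bigl(\Phi(r)(\ell)\bigr)=\Phi(q)\bigl(\Phi(r)(\ell)\bigr).
\end{aligned}$$
So $\Phi$ is a homomorphism.

*Proof of (ii).* Let $n=tp\in N$. Then $(t,n)$ fixes $p$. By (Q1) and (Q3), for $p$-most $s$ we have $(ts,n)\cdot p=(t,n)\cdot(sp)=sp$. Thus
$$\Phi(n)=\lim_{s\to p}\varphi\bigl((ts,n)\cdot p\bigr)=\lim_{s\to p}\varphi(sp)=\Phi(p).$$

*Proof of (iii).* On $\Sigma_p$, the map $\Phi$ agrees with the continuous extension $\beta T\to\overline{S_1}$ of $s\mapsto\varphi(sp)$. Hence $\Phi(\Sigma_p)$ is compact, and it suffices to show that it contains each $\psi\in\Psi$.

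Write $a_{2i}=s_ip$. The $s_i$ are distinct because the sets $W_{2i}$ are disjoint, and $s_ip\to p$ by (D3). Let $q$ be a nonprincipal ultrafilter containing the infinite set $\{s_i:\psi_{2i}=\psi\}$. Then $q\in\Sigma_p$ and $\Phi(q)=\psi$.

*Proof of (iv).* By Lemma 2.1(a), $Q\cap\overline{C(t)}$ is a neighbourhood of $p$. So $C(t)\in sp$ for $q$-most $s$. Since also $sC(t)\in sp$, every such $s$ lies in $C(t)$. ∎

## 5. Subgroups of the smallest ideal

Fix a minimal idempotent $u$ and put $G=G_u$. Note that $u\notin T$, since $\beta T\setminus T$ is an ideal.

**Proposition 5.1.** *Let $H$ be a countable subgroup of $G$ containing $\Delta u$. Let $\rho:F\to H/\Delta u$ be a surjective homomorphism with $F$ countable. Then there are subgroups $G_0\le G_1\le G$ with $H\le G_1$, and a homomorphism $\sigma:G_1\to F$, such that:*

(a) *$\sigma$ is trivial on $\Delta u$, and $\rho(\sigma(h))=[h]$ for all $h\in H$;*

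(b) *$\sigma(G_0)=\ker\rho$, and $\alpha$ is trivial on $G_0$.*

*In particular, $\rho$ has a homomorphic section.*

*Proof.* By Lemma 2.2, $H\cap Tu=\Delta u$. Take $L$, $S$ and $\Psi$ from Section 3 for the surjection $\rho$, and apply Proposition 4.1 with $p=u$. By (i), every map $\Phi(q)$ is covariant. Put
$$G_0=G\cap\Sigma_u,\qquad G_1=G\cap\Sigma.$$

*These are groups.* Both are subsemigroups of $G$ containing $u$. Let $g\in G_0$. The set $\Sigma_ug$ is a closed subsemigroup of $\beta T$, so it contains an idempotent $v=rg$ with $r\in\Sigma_u$. Since $v$ lies in the minimal left ideal $(\beta T)u$, we have $u\in(\beta T)v$, and hence $uv=u$. Thus $(uru)g=u$, so $g^{-1}=uru\in G_0$.

If $g\in G\cap\Sigma_h$, then $gh^{-1}\in G_0$, and so $g^{-1}=h^{-1}(gh^{-1})^{-1}\in G_1$. Clearly $H\subseteq G_1$.

*The image of $\Phi(u)$ is one $F$-orbit.* Fix $\ell_*\in L_1$. By Corollary 3.2 and (iii), there is $q\in\Sigma_u$ with $\Phi(q)(L)=\ell_*F$. Put $a=uqu\in G_0$. Then $u=uqa^{-1}$, so
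$$\Phi(u)=\Phi(u)\,\Phi(q)\,\Phi(a^{-1}).$$
Let $\ell_0=\Phi(u)(\ell_*)\in L_1$. The displayed identity and covariance give $\Phi(u)(L)=\ell_0F$. Since $\Phi(u)$ is idempotent, it fixes this orbit pointwise.

*Definition of $\sigma$.* For $g\in G_1$ we have $\Phi(g)=\Phi(u)\Phi(g)$, so $\Phi(g)(\ell_0)\in\ell_0F$. As $F$ acts freely, there is a unique $\sigma(g)\in F$ with
$$\Phi(g)(\ell_0)=\ell_0\,\sigma(g). \tag{5.1}$$
By covariance,
$$\Phi(gg')(\ell_0)=\Phi(g)\bigl(\ell_0\sigma(g')\bigr)=\ell_0\,\sigma(g)\sigma(g').$$
So $\sigma$ is a homomorphism. It is trivial on $\Delta u$ by (ii).

If $g\in G\cap\Sigma_h$, then the left side of (5.1) lies in $L_{[h]}$ and the right side lies in $L_{\rho(\sigma(g))}$. Hence $\rho(\sigma(g))=[h]$. This proves (a), and it shows that $\sigma(G_0)\subseteq\ker\rho$.

Let $f\in\ker\rho$, so that $\ell_0f\in L_1$. By Corollary 3.2 and (iii), some $q\in\Sigma_u$ satisfies $\Phi(q)(\ell_0)=\ell_0f$. Then $uqu\in G_0$ and $\sigma(uqu)=f$. Finally, by (iv), every element of $G_0$ contains $C(d)$ for all $d\in\Delta$. So $\alpha$ is trivial on $G_0$. ∎

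### Proof of Theorem A

The first assertion is part of Lemma 2.2.

**(1)** Every countable subgroup of $G/\Delta u$ has the form $H/\Delta u$ with $H$ countable. Choose a surjection $\rho:F_\infty\to H/\Delta u$. By Proposition 5.1 it has a section, so $H/\Delta u$ embeds in $F_\infty$. It is free by the Nielsen–Schreier theorem.

**(2)** Every countable subgroup of $G$ lies in a countable subgroup $H$ containing $\Delta u$. By (1), $H/\Delta u\cong F_n$ for some $n\le\infty$. The extension splits, so $H\cong\Delta\rtimes F_n$, and $F_n$ acts through $P$ by (2.2). Adding free generators that act trivially embeds $H$ in a group $\Delta\rtimes_\omega F_\infty$.

Conversely, let $\omega:F_\infty\to P$ be a homomorphism, and let $(\xi_i)$ be a basis of $F_\infty$. By Lemma 2.2, choose $g_i\in G$ with $\alpha(g_i)=\omega(\xi_i)$. Let $H$ be generated by $\Delta u$ and the $g_i$. Apply Proposition 5.1 to the first projection
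$$\rho:(H/\Delta u)\times F_\infty\to H/\Delta u,$$
and let $\sigma_2:G_1\to F_\infty$ be the second coordinate of $\sigma$.

By (b), $\sigma_2(G_0)=F_\infty$. So we can choose $b_i\in G_0$ with $\sigma_2(b_ig_i)=\xi_i$. Define a homomorphism $\iota:F_\infty\to G_1$ by $\iota(\xi_i)=b_ig_i$. Then $\sigma_2\iota=\mathrm{id}$. Hence $\iota$ is injective, and its image meets $\Delta u\subseteq\ker\sigma_2$ trivially. Also $\alpha\iota=\omega$, because $\alpha$ is trivial on $G_0$. By (2.2),
$$\Delta u\cdot\iota(F_\infty)\cong\Delta\rtimes_\omega F_\infty .$$

**(3)** The proof of (2) shows that $G/\Delta u$ contains a copy of $F_\infty$. Let $z$ be central in $G/\Delta u$. The group generated by $z$ and this copy is countable and nonabelian, and it is free by (1). Its centre is therefore trivial, so $z=1$.

Thus the centre of $G$ lies in $\Delta u$. By (2.2), an element $du$ is central exactly when $d$ is fixed by $\alpha(G)=P$. This happens exactly when $d\in Z(T)$. ∎

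### Proof of Corollary B

The set $\beta\mathbb N\setminus\mathbb N$ is a left ideal of $\beta\mathbb Z$, and $K(\beta\mathbb N)=K(\beta\mathbb Z)\cap\beta\mathbb N$ (see [7]). So $u$ is minimal in $\beta\mathbb Z$. Since $\beta\mathbb Z+u\subseteq\beta\mathbb N$, we have $u+\beta\mathbb Z+u=u+\beta\mathbb N+u$. We may therefore apply Theorem A with $T=\Delta=\mathbb Z$ and $P$ trivial.

**(1)** The centre of $G_u$ is $\mathbb Z+u$ by Theorem A(3). An element $x$ that commutes with all of $G_u$ commutes in particular with $u$. For any $x$ commuting with $u$, the element $z=x+u=u+x$ lies in $G_u$, and $x+g=z+g$ and $g+x=g+z$ for all $g\in G_u$. Such an $x$ therefore commutes with all of $G_u$ exactly when $z$ is central.

**(2)** A countable subgroup $H$ of $K(\beta\mathbb N)$ with identity $v$ lies in $G_v$. The subgroup $N=H\cap(\mathbb Z+v)$ is central, and it is trivial or infinite cyclic. The quotient $H/N$ is free by Theorem A(1), so $H\cong N\times(H/N)$. Conversely, all the listed groups embed in $\mathbb Z\times F_\infty$, which embeds in $G_u$ by Theorem A(2). ∎

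## 6. Arbitrary subgroups of $\beta T$

When the identity of $H$ is not minimal, the argument that produced a single orbit does not apply. Proposition 4.1 still splits extensions with compact kernel.

**Proposition 6.1.** *Let $H$ be a countable subgroup of $\beta T$ with identity $p$, and let $\Lambda=H/(H\cap Tp)$. Let*
$$1\to J\to E\xrightarrow{\ \rho\ }\Lambda\to1$$
*be an extension of groups. Suppose that $J$ is a compact Hausdorff group and that conjugation by each element of $E$ is continuous on $J$. Then the extension splits.*

*Proof.* If $p\in T$, then $H\subseteq T$ because $\beta T\setminus T$ is an ideal, and $\Lambda$ is trivial. So assume $p\notin T$.

The hypothesis makes $E$ a topological group with $J$ as a compact open subgroup. Thus $L=E$ is a $\Lambda$-graded space with $L_j=\rho^{-1}(j)$. The left translations of $E$ form a graded monoid $S$, which is a group isomorphic to $E$. Each $S_k$ is a continuous image of the compact set $\rho^{-1}(k)$, so it is closed in $L^L$.

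Apply Proposition 4.1 with $\Psi=\{\mathrm{id}\}$. By (i), $\Phi$ restricts to a group homomorphism $H\to S\cong E$ whose composition with $\rho$ is the quotient map $H\to\Lambda$. By (ii), this homomorphism is trivial on $H\cap Tp$. It therefore induces a section of $\rho$. ∎

### Proof of Theorem C

Normality of $N$ is Lemma 2.1(b). We use standard facts about group homology from [3].

Suppose first that $H$ is countable, and put $\Lambda=H/N$. Let $B$ be any $\mathbb Z\Lambda$-module. Its character group $\widehat B=\mathrm{Hom}(B,\mathbb R/\mathbb Z)$ is compact, and $\Lambda$ acts on it by continuous automorphisms. By Proposition 6.1, every extension of $\Lambda$ with kernel the module $\widehat B$ splits. That is, $H^2(\Lambda,\widehat B)=0$. Since $\mathbb R/\mathbb Z$ is an injective abelian group,
$$\mathrm{Hom}\bigl(H_2(\Lambda,B),\mathbb R/\mathbb Z\bigr)\cong H^2(\Lambda,\widehat B)=0.$$
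Hence $H_2(\Lambda,B)=0$.

For general $H$, the group $H/N$ is the directed union of the groups $H'/(H'\cap Tp)$, with $H'\le H$ countable. Homology commutes with directed unions, so $H_2(H/N,B)=0$ for every module $B$. By dimension shifting, $H/N$ has homological dimension at most one.

Let $\Lambda'$ be a finitely presented subgroup of $H/N$. It also has homological dimension at most one, so its augmentation ideal is a flat $\mathbb Z\Lambda'$-module. This module is finitely presented because $\Lambda'$ is, and finitely presented flat modules are projective. Thus $\Lambda'$ has cohomological dimension at most one. By Stallings' theorem [12], a finitely generated group of cohomological dimension at most one is free. So $\Lambda'$ is free.

Finally, let $H$ be a finitely presented subgroup of $\beta\mathbb N\subseteq\beta\mathbb Z$ with identity $p$. The group $N=H\cap(\mathbb Z+p)$ is central in $H$, and it is trivial or infinite cyclic. So $H/N$ is finitely presented, and hence free of finite rank. Therefore $H\cong N\times(H/N)$ is isomorphic to $F_n$ or $\mathbb Z\times F_n$ with $n$ finite. All these groups occur, by Corollary B(2). ∎

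**Remaining questions.** Theorem A does not decide whether the uncountable group $G/\Delta u$ is itself free. Theorem C does not decide whether $\mathbb Q$ embeds in $\beta\mathbb N$ outside the smallest ideal.

## References

1. J. Auslander, *Minimal Flows and Their Extensions*, North-Holland, 1988.
2. M. Boyle, D. Lind and D. Rudolph, The automorphism group of a shift of finite type, *Trans. Amer. Math. Soc.* 306 (1988), 71–114.
3. K. S. Brown, *Cohomology of Groups*, Springer, 1982.
4. Z. Frolík, Fixed points of maps of extremally disconnected spaces and complete Boolean algebras, *Bull. Acad. Polon. Sci.* 16 (1968), 269–275.
5. E. Glasner, T. Tsankov, B. Weiss and A. Zucker, Bernoulli disjointness, *Duke Math. J.* 170 (2021); arXiv:1901.03406.
6. N. Hindman and J. Pym, Free groups and semigroups in $\beta\mathbb N$, *Semigroup Forum* 30 (1984), 177–193.
7. N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., de Gruyter, 2012.
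8. N. Hindman and D. Strauss, The center and extended center of the maximal groups in the smallest ideal of $\beta\mathbb N$, *Topology Proc.* 42 (2013), 107–119.
9. J. Kellendonk and R. Yassawi, The Ellis semigroup of bijective substitutions, *Groups Geom. Dyn.* 16 (2022), 29–73.
10. I. V. Protasov, Finite groups in $\beta G$, *Mat. Stud.* 10 (1998), 17–22.
11. J. Rhodes and B. Steinberg, Closed subgroups of free profinite monoids are projective profinite groups, *Bull. London Math. Soc.* 40 (2008), 375–383.
12. J. Stallings, On torsion-free groups with infinitely many ends, *Ann. of Math.* 88 (1968), 312–334.
13. B. Weiss, Multiple recurrence and doubly minimal systems, *Contemp. Math.* 215 (1998), 189–196.
14. Y. Zelenyuk, Finite groups in $\beta\mathbb N$ are trivial, *Semigroup Forum* 55 (1997), 131–132.
15. Y. Zelenyuk, *Ultrafilters and Topologies on Groups*, de Gruyter, 2011.
16. A. Zucker, Minimal flows with arbitrary centralizer, arXiv:1909.08394.
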